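# Exact lower deviation rates for the maximum of a branching random walk in a time-random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the annealed exponential rate of $\mathbb P(M_n\le xn)$, where $M_n$ is the maximum of a branching random walk without extinction in an i.i.d. environment in time. Hou (2026) found this rate for a non-random offspring mean and a fixed step law, and left open even its existence when the mean is random. Our formula allows arbitrary dependence between the number of children, their displacements and the environment. We also extend both of Hou's quenched theorems to general reproduction laws in stationary ergodic environments, allowing extinction in the exponential regime.

## 1. Introduction

### 1.1 The model

A *reproduction law* is the law of a finite random list $X_1\ge\dots\ge X_N$ of real numbers, the displacements of the children of a particle. An *environment* is a sequence $\xi=(\xi_i)_{i\ge1}$ of such laws. We write $P_i,E_i$ for probability and expectation under $\xi_i$.

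We start with one particle at $0$. Given $\xi$, the particles of generation $i-1$ reproduce independently according to $\xi_i$. Let $S_u$ be the position of $u$, let $Z_n$ be the size of generation $n$, and let $M_n=\max_{|u|=n}S_u$. Let $M_{k,n}$ be the maximum at time $n$ of the process started at time $k$ from one particle at $0$. The quenched law is $P_\xi$, while $\mathbb P$ and $\mathbb E$ also average over $\xi$.

Let $q_i$ be the quenched probability that a particle of generation $i$ has finite progeny. Put
$$\kappa_i(\theta)=\log E_i\sum_{j\le N}e^{\theta X_j},\qquad a_i(s)=E_i\sum_{j\le N}q_i^{N-1}e^{-sX_j},$$
with $0^0=1$. If always $N\ge1$, then $a_i(s)=E_i[e^{-sX_1};N=1]$. When the expectations exist, put
$$x^*=\inf_{\theta>0}\mathbb E\kappa_1(\theta)/\theta .$$
This is the speed of $M_n$ [10, 11].

### 1.2 Previous results

Hou [1] studies what we call the *product model*. The environment is i.i.d. and $N\ge1$. The mean $m=E_1N$ satisfies $0<\mathbb E\log m<\infty$. Children make independent steps with a fixed non-degenerate law $\mu$, and $\psi(\theta)=\int e^{\theta z}\mu(dz)$ is finite for all $\theta\in\mathbb R$.

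Let $p_1=P_1(N=1)$, let $b$ be the least possible value of $N$ under $\xi_1$, and let $-L=\inf\operatorname{supp}\mu$. Set $\rho_{\rm q}=-\mathbb E\log p_1$ and $\rho_{\rm a}=-\log\mathbb Ep_1$, and define
$$I_-(y)=\sup_{s\ge0}\{-sy-\log\psi(-s)\},\qquad H(x;\rho)=\inf_{0<t\le1}\Big\{t\rho+tI_-\Big(\frac{x-(1-t)x^*}{t}\Big)\Big\}.$$
For $-L<x<x^*$, Theorems 2.4–2.6 of [1] give the following.

* $P_\xi(M_n\le xn)$ has exponential rate $H(x;\rho_{\rm q})$.
* If $\mathbb P(b\ge2)>0$ and $L<\infty$, it decays doubly exponentially, with rate $\frac{x^*-x}{x^*+L}\mathbb E\log b$.
* If $\rho_{\rm a}<\infty$, then $\mathbb P(M_n\le xn)\ge e^{-nH(x;\rho_{\rm a})+o(n)}$. This is sharp if $m$ is non-random and $E_1N^2$ is uniformly bounded.

For random $m$, Section 8 of [1] leaves open whether the annealed rate exists, and expects it to be strictly smaller than $H(x;\rho_{\rm a})$ in general.

To our knowledge these are the best results in a random environment. They extend the constant-environment theorems of Gantert and Höfelsauer [2] and Chen and He [3]; see also Derrida and Shi [4]. For general reproduction laws in a constant environment, Hu [5] treated deviations of size $o(\log n)$. Annealed lower deviations of $Z_n$ are studied in [6, 7].

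### 1.3 New results

The *edge* of a convex nonincreasing function $F:\mathbb R\to[0,\infty]$ is $\inf\{x:F(x)<\infty\}$. It is the only possible discontinuity of $F$.

**Theorem 1 (annealed rate).** *Let $\xi$ be i.i.d., with $N\ge1$ almost surely. Assume:*

* **(H1)** *there is $\theta_0>0$ with $\kappa_1(\theta_0)<\infty$ almost surely;*
* **(H2)** *for each $s>0$, if $\mathbb Ea_1(s)<\infty$ then $\mathbb Ee^{-sM_1}<\infty$.*

*Put $\Lambda_{\rm a}(0)=0$ and, for $s>0$,*
$$\Lambda_{\rm a}(s)=\log\max\Big\{\mathbb E\big[e^{-sM_1};Z_1=1\big],\ \sup_{\theta>0}\mathbb E\,e^{-s\kappa_1(\theta)/\theta}\Big\}.$$
*Let $I_{\rm a}(x)=\sup_{s\ge0}\{-sx-\Lambda_{\rm a}(s)\}$. Then, for every real $x$ other than the edge of $I_{\rm a}$,*
$$\lim_{n\to\infty}\frac1n\log\mathbb P(M_n\le xn)=-I_{\rm a}(x).$$

Condition (H2) holds if $\mathbb Ee^{-sM_1}<\infty$ for all $s>0$. It also holds for independent steps with any fixed law, provided $\mathbb Ep_1>0$.

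It cannot be dropped. Take a constant environment with two children and independent two-sided exponential steps. Then $I_{\rm a}=\infty$ below $x^*$, yet both children of the root jump below $-cn$ with probability $e^{-O(n)}$.

Theorem 1 settles Hou's question, and shows where the expected strict inequality holds.

**Corollary 2.** *In the product model, $\Lambda_{\rm a}=\max(\Lambda_\circ,\Lambda_{\rm e})$, where*
$$\Lambda_\circ(s)=-\rho_{\rm a}+\log\psi(-s),\qquad\Lambda_{\rm e}(s)=\sup_{\theta>0}\Big\{\log\mathbb E\,m^{-s/\theta}-\frac s\theta\log\psi(\theta)\Big\}.$$

1. *If $\rho_{\rm a}<\infty$, the annealed rate exists and equals $I_{\rm a}(x)$ for all $x\in(-L,x^*)$. If moreover $m$ is non-random, it equals $H(x;\rho_{\rm a})$, with no second-moment condition.*
2. *Suppose that $\rho_{\rm a}<\infty$, that $m$ is not a.s. constant, and that $x^*<\sup\operatorname{supp}\mu$. Then $\Lambda_\circ=\Lambda_{\rm e}$ at a unique $s_c>0$. With $x_c=-\Lambda_\circ'(s_c)\in(-L,x^*)$,*
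$$I_{\rm a}(x)=H(x;\rho_{\rm a})\ \text{ on }(-L,x_c],\qquad I_{\rm a}(x)<H(x;\rho_{\rm a})\ \text{ on }(x_c,x^*).$$
3. *Suppose $p_1=0$ a.s., and let $\underline x=\inf_{\theta>0}\theta^{-1}\log\big(\psi(\theta)\operatorname{ess\,inf}m\big)$. The annealed rate is finite and positive on $(\underline x,x^*)$, and infinite below $\underline x$.*

For the quenched results we assume:

**(Q)** The environment is stationary and ergodic, $\mathbb E\kappa_1(0)>0$, and $q_0<1$ a.s. For some $\theta_0>0$, we have $\mathbb E\kappa_1(\theta)^+<\infty$ for all $\theta\le\theta_0$.

By convexity, $\kappa_1(\theta)$ is then integrable for $\theta\le\theta_0$, and $x^*$ is finite. Let $\mathcal S$ be the event of survival.

**Theorem 3 (quenched rate).** *Assume (Q). Put $\lambda(s)=\mathbb E\log a_1(s)\in[-\infty,\infty)$ and*
$$\Lambda_{\rm q}(s)=\max\{\lambda(s),-sx^*\},\qquad I_{\rm q}(x)=\sup_{s\ge0}\{-sx-\Lambda_{\rm q}(s)\}.$$
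*For a.e. $\xi$ and every $x<x^*$ other than the edge of $I_{\rm q}$,*
$$\lim_{n\to\infty}\frac1n\log P_\xi(M_n\le xn\mid\mathcal S)=-I_{\rm q}(x).$$

**Theorem 4 (quenched double-exponential rate).** *Assume (Q) and $N\ge1$. Suppose that all displacements under $\xi_i$ are at least $-L_i$, where $L_i=L(\xi_i)\ge0$ and $\mathbb EL_1<\infty$. Let $h_i(\theta)$ be the $P_i$-essential infimum of $\log\sum_je^{\theta X_j}$, let $h=\mathbb Eh_1$, and put*
$$\Phi(x)=\sup_{\theta>0}\big\{\min(h(\theta),\theta x^*)-\theta x\big\}\in[0,\infty].$$
*For a.e. $\xi$ and every $x<x^*$ other than the edge of $\Phi$,*
$$\lim_{n\to\infty}\frac1n\log\big[-\log P_\xi(M_n\le xn)\big]=\Phi(x).$$

In the product model, $\lambda(s)=-\rho_{\rm q}+\log\psi(-s)$ and $h(\theta)=\mathbb E\log b-\theta L$. So Theorems 3 and 4 contain the two quenched theorems of [1]. Constant-environment versions of $a_i$ and $h_i$ appear in Hu's exponents [5]. We do not treat the edge points, or the annealed problem with extinction.

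The main tool is Proposition 7, an upper bound on $P_\xi(M_n\le y)$ whose constants do not depend on the environment. It can therefore be integrated over exponentially rare environments.

## 2. Estimates in a deterministic environment

In this section $\xi$ is fixed. For $\beta>0$ put $g_i(\beta)=\beta\kappa_i(1/\beta)$. The use of monotone sequences of tilts comes from the work of Fang and Zeitouni [8] and Mallein [9] on macroscopically varying environments.

**Lemma 5.** *Let $\beta_1\ge\dots\ge\beta_n>0$, with all $g_i(\beta_i)$ finite. For $z\ge0$,*
$$P_\xi\Big(M_n>\sum_{i\le n}g_i(\beta_i)+\beta_1z\Big)\le e^{-z}.$$

*Proof.* Let $G_k=\sum_{i\le k}g_i(\beta_i)$ and
$$T_k(\beta)=\Big(\sum_{|u|=k}e^{(S_u-G_k)/\beta}\Big)^{\beta/\beta_1}.$$
This is nondecreasing in $\beta$, by monotonicity of $\ell^p$ norms. Since $\beta_k/\beta_1\le1$, conditional Jensen gives $E_\xi T_k(\beta_k)\le E_\xi T_{k-1}(\beta_k)$. By induction, $E_\xi T_n(\beta_n)\le1$. As $T_n(\beta_n)\ge e^{(M_n-G_n)/\beta_1}$, Markov's inequality finishes the proof. ∎

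For the rest of this section assume $N\ge1$. For an integer $R\ge2$ let
$$r_i^R=\max\{y:P_i(X_1\ge y)\ge1/R\}.$$
The *truncation* of $\xi_i$ is the law of $(X_j\wedge r_i^R)_{j\le N\wedge R}$. Capping at a quantile is what will make the constants uniform.

Let $g_i^R$ be the function $g_i$ of the truncated law, with $g_i^R(0)=r_i^R$. Define $V^R_{n,n}=0$ and, for $k<n$,
$$V^R_{k,n}=\inf_{\beta_{k+1}\ge\dots\ge\beta_n\ge0}\ \sum_{i=k+1}^ng_i^R(\beta_i).$$

**Lemma 6.** *There is a constant $C_R$, depending only on $R$, such that*
$$P_\xi(M_{k,n}\ge V^R_{k,n})\ge e^{-C_R\sqrt n}\qquad(0\le k\le n).$$

*Proof.* It suffices to treat $k=0$ and $n\ge1$. Truncation lowers the maximum, so we work with the truncated laws and drop the superscript. Thus $N\le R$, $X_j\le r_i$ and $P_i(X_1=r_i)\ge1/R$.

*Weights.* For $\beta\ge0$ and $x\le r_i$, put
$$D_i(\beta)=E_i\sum_je^{(X_j-r_i)/\beta}\in[1/R,R],\qquad w_{i,\beta}(x)=\frac{e^{(x-r_i)/\beta}}{D_i(\beta)},$$
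where $e^{(x-r_i)/0}$ means $\mathbf 1_{\{x=r_i\}}$. Then $0\le w_{i,\beta}\le R$ and $E_i\sum_jw_{i,\beta}(X_j)=1$. Also $D_i$ is continuous on $[0,\infty)$, and $g_i(\beta)=r_i+\beta\log D_i(\beta)$. It follows that
$$x=g_i(\beta)+\beta\log w_{i,\beta}(x)\quad\text{whenever }w_{i,\beta}(x)>0,\tag{1}$$
$$g_i'(\beta)=-E_i\sum_jw_{i,\beta}(X_j)\log w_{i,\beta}(X_j).\tag{2}$$
At $\beta=0$ the derivative is one-sided, and both sides of (2) equal $\log D_i(0)$.

*Choice of tilts.* Let $\sigma^2=R\max_{0<w\le R}w\log^2w$ and $A=2\sigma\sqrt n$. As $\beta\to\infty$, $g_i(\beta)/\beta\to\log E_iN\ge0$. Hence
$$A\beta_1+\sum_{i\le n}g_i(\beta_i)$$
is continuous and coercive on the cone $\beta_1\ge\dots\ge\beta_n\ge0$. Fix a minimiser and write $w_i=w_{i,\beta_i}$.

Let $Y_1,\dots,Y_n$ be independent, with laws given by
$$Ef(Y_i)=E_i\sum_jw_i(X_j)f(\log w_i(X_j)),$$
where terms with $w_i(X_j)=0$ are omitted. Then $EY_i^2\le\sigma^2$, and $EY_i=-g_i'(\beta_i)$ by (2).

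We stay in the cone if we add the same positive amount to $\beta_1,\dots,\beta_k$, or multiply all the $\beta_i$ by a factor close to $1$. Minimality therefore gives
$$\sum_{i\le k}EY_i\le A\quad(k\le n),\qquad\sum_{i\le n}\beta_iEY_i=A\beta_1.$$
By Kolmogorov's inequality, $\max_k\sum_{i\le k}Y_i>2A$ has probability at most $1/4$. By Chebyshev's inequality, $\sum_i\beta_iY_i<0$ has probability at most $1/4$; this is trivial if $\beta_1=0$.

*Second moment.* Let $W(u)$ be the product of the weights $w_i$ along the steps leading to $u$. Call a particle $u$ of generation $n$ *good* if $S_u\ge\sum_ig_i(\beta_i)$ and $W(v)\le e^{2A}$ for every ancestor $v$ of $u$, including $u$ itself. Let $U=\sum_{u\text{ good}}W(u)$. By (1), the many-to-one identity and the two bounds above, $E_\xi U\ge1/2$.

The diagonal terms contribute at most $e^{2A}$ to $E_\xi U^2$. Pairs whose last common ancestor lies in generation $k<n$ contribute at most
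$$E_\xi\Big[\sum_{|v|=k}W(v)^2\mathbf 1_{\{W(v)\le e^{2A}\}}\Big]\;E_{k+1}\Big[\Big(\sum_jw_{k+1}(X_j)\Big)^2\Big]\le e^{2A}R^2.$$
By Cauchy–Schwarz,
$$P_\xi(U>0)\ge\frac{e^{-2A}}{4(1+nR^2)}\ge e^{-C_R\sqrt n}.$$
Every good particle lies at or above $V^R_{0,n}$. ∎

For $s>0$ define
$$a_i^R(s)=\frac1R+E_i\big[e^{-sX_1};B_R^c\big],\qquad B_R=\{N\ge2,\ X_2\ge-R\}.$$
If $E_ie^{-sX_1}<\infty$, then $a_i^R(s)\downarrow a_i(s)$ as $R\to\infty$.

**Proposition 7.** *There is $C=C(R,s)$ such that, for every environment with $N\ge1$, every $n\ge1$ and every $y\in\mathbb R$,*
$$P_\xi(M_n\le y)\le\exp(-e^{\sqrt n})+e^{C\sqrt n+sy}\max_{0\le k\le n}\Big\{e^{-sV^R_{k,n}}\prod_{i=1}^ka_i^R(s)\Big\}.$$

*Proof.* We may assume that the right side is finite. Let $F_k(y)=P_\xi(M_{k,n}<y)$, $\chi=e^{-C_R\sqrt n}$, $\Gamma=2Re^{sR}$, and
$$\eta_d=(1-\chi)^{2^d},\qquad\Psi_k=\max_{k\le l\le n}\Big\{e^{-sV^R_{l,n}}\prod_{i=k+1}^la_i^R(s)\Big\}.$$
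We claim that, for all integers $d\ge0$ and $0\le k\le n$, and all $y$,
$$F_k(y)\le\eta_d+\Gamma^de^{sy}\Psi_k.\tag{3}$$
For $k=n$ this follows from $\mathbf 1_{\{y>0\}}\le e^{sy}$. For $d=0$ it follows from Lemma 6 if $y\le V^R_{k,n}$, and from $e^{sy}\Psi_k\ge1$ otherwise.

We proceed by backward induction on $k$, with $d\ge1$. Keeping two children on $B_R$ and one child otherwise gives
$$F_k(y)=E_{k+1}\prod_jF_{k+1}(y-X_j)\le E_{k+1}[F_{k+1}(y-X_1);B_R^c]+P_{k+1}(B_R)\,F_{k+1}(y+R)^2.$$
If $F,\eta\in[0,1]$, $c\ge0$ and $F\le\eta+c$, then $F^2\le\eta^2+2c$. Apply (3) at time $k+1$, with $d$ in the first term and $d-1$ in the second. Since $\eta_{d-1}^2=\eta_d$,
$$F_k(y)\le\eta_d+\Gamma^de^{sy}\Psi_{k+1}\Big(E_{k+1}[e^{-sX_1};B_R^c]+\frac{2e^{sR}}\Gamma\Big).$$
The bracket equals $a^R_{k+1}(s)$, and $a^R_{k+1}(s)\Psi_{k+1}\le\Psi_k$. This proves (3).

Take $k=0$ and $d=\lceil2(C_R+1)\sqrt n\rceil$, so that $\eta_d\le\exp(-e^{\sqrt n})$. Conclude using $P_\xi(M_n\le y)=F_0(y+)$. ∎

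## 3. Removing the truncation

For an interval $U\subset[0,\infty)$ put $g_i^R(U)=\inf_{\beta\in U}g_i^R(\beta)$. This is nondecreasing in $R$.

**Lemma 8.** *In each case below there is a finite partition $\mathcal U$ of $[0,\infty)$ into intervals such that the stated inequality holds for all $U\in\mathcal U$ and all large $R$.*

*(a) Under the hypotheses of Theorem 1, given $s>0$ and a real $c>\Lambda_{\rm a}(s)$: $\ \mathbb Ee^{-sg_1^R(U)}\le e^c$.*

*(b) Under (Q) with $N\ge1$, given $v<x^*$: $\ \mathbb Eg_1^R(U)\ge v$.*

*Proof.* We drop the generation index and write $P,E$ for $P_1,E_1$. Let $r=r_1^R$ for $R=2$.

*Domination.* By Jensen's inequality, $g^R(\beta)\ge\underline g:=E[X_1\wedge r]$ for all $R$ and $\beta$. Since $P(X_1\le r)\ge1/2$, every nonnegative nonincreasing convex $f$ satisfies
$$f(\underline g)\le Ef(X_1)+f(r)\le3Ef(X_1).$$
In case (a), (H2) shows that $e^{-s\underline g}$ is integrable.

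In case (b), $\underline g^-$ is integrable, because $EX_1^-\le\log(1+e^{\kappa(-1)})$. We also have $g^R(\beta)\le r_1^R+\beta\log R$ and $\theta_0r_1^R\le\kappa(\theta_0)+\log R$. So $g^R(U)$ is integrable.

*Endpoints.* Put $g(0)=\operatorname{ess\,sup}X_1$. Put $g(\infty)=EX_1$ if $P(N=1)=1$, and $g(\infty)=\infty$ otherwise. We claim that, for every $\beta\in[0,\infty]$,
$$\mathbb Ee^{-sg(\beta)}\le e^{\Lambda_{\rm a}(s)}\ \text{ in case (a)},\qquad\mathbb Eg(\beta)\ge x^*\ \text{ in case (b)}.\tag{4}$$
For $0<\beta<\infty$ this holds by definition. For $\beta=\infty$, use $e^{-sg(\infty)}\le a(s)$ in (a), and $\mathbb P(Z_1\ge2)>0$ in (b). For $\beta=0$, use
$$g(\beta')\le(1-\beta'\theta_0)g(0)+\beta'\kappa(\theta_0),\qquad0<\beta'<1/\theta_0,$$
and let $\beta'\downarrow0$, with Fatou's lemma in (a) and after taking expectations in (b).

*Compactness.* Fix $\beta\in[0,\infty]$. Let $O_R$ be intervals, open in $[0,\infty]$, that decrease to $\{\beta\}$, and let $U_R=O_R\cap[0,\infty)$. Then
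$$\lim_{R\to\infty}g^R(U_R)\ge g(\beta).\tag{5}$$
Indeed, if $\beta<\infty$, continuity of $g^{R'}$ shows that the limit is at least $g^{R'}(\beta)$ for each $R'$, and $g^{R'}(\beta)\uparrow g(\beta)$. If $\beta=\infty$ and $P(N\ge2)>0$, then each $g^{R'}$ tends to infinity at infinity. If $\beta=\infty$ and $P(N=1)=1$, then $g^R(U_R)\ge E[X_1\wedge r_1^R]\uparrow EX_1$.

By (4), (5) and dominated or monotone convergence, each $\beta\in[0,\infty]$ has an interval neighbourhood for which the required inequality holds for all large $R$. Take a finite subcover and refine it to a partition. ∎

A nonincreasing sequence $(\beta_i)$ visits the intervals of $\mathcal U$ in order. Hence
$$V^R_{k,n}\ge\min_{(U_i)}\sum_{i=k+1}^ng_i^R(U_i).\tag{6}$$
The minimum runs over at most $(n+1)^{|\mathcal U|}$ deterministic sequences, each made of at most $|\mathcal U|$ constant stretches.

## 4. The annealed rate

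### Proof of Theorem 1

*Upper bound.* Let $s>0$ with $\Lambda_{\rm a}(s)<\infty$, and let $c>\Lambda_{\rm a}(s)$. By (H2) and dominated convergence, $\mathbb Ea_1^R(s)\le e^c$ for large $R$. Choose $R$ so that Lemma 8(a) also holds.

Insert (6) into Proposition 7, bound the maxima by sums, and take expectations. Each summand is a product of $n$ independent factors with mean at most $e^c$. Therefore
$$\mathbb P(M_n\le xn)\le\exp(-e^{\sqrt n})+(n+1)^{|\mathcal U|+1}e^{C\sqrt n+(sx+c)n}.$$
So $\limsup\frac1n\log\mathbb P(M_n\le xn)\le sx+\Lambda_{\rm a}(s)$. This inequality is trivial when $s=0$ or $\Lambda_{\rm a}(s)=\infty$. Optimising over $s$ gives the upper bound for every $x$.

*Lower bound.* Consider the sub-probability measures on $\mathbb R$
$$\mu_\circ=\mathbb P(Z_1=1,\ M_1\in\cdot\,),\qquad\mu_\beta=\mathbb P(g_1(\beta)\in\cdot\,)\quad(\beta>0),$$
and discard those that vanish. For each remaining index $\alpha$ let
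$$\Lambda_\alpha(s)=\log\int e^{-sz}\mu_\alpha(dz),\qquad I_\alpha(x)=\sup_{s\ge0}\{-sx-\Lambda_\alpha(s)\}.$$
Cramér's theorem on $\mathbb R$ needs no moment assumption [12]. After normalising $\mu_\alpha$, it gives
$$\lim_{k\to\infty}\tfrac1k\log\mu_\alpha^{*k}((-\infty,kx])=-I_\alpha(x)\qquad(x\in\mathbb R).\tag{7}$$

Define
$$\tilde I(x)=\inf\Big\{\sum_\alpha t_\alpha I_\alpha(x_\alpha):\ \sum_\alpha t_\alpha x_\alpha=x\Big\},$$
where the infimum is over finite convex combinations with distinct indices and positive weights. This is the convex hull of the $I_\alpha$.

We have $\Lambda_{\rm a}=\sup_\alpha\Lambda_\alpha$ on $[0,\infty)$, using (H1) at $s=0$. The conjugate of a convex hull is the supremum of the conjugates [13, Theorem 16.5]. Hence $I_{\rm a}$ is the lower semicontinuous closure of $\tilde I$. The two functions have the same edge,
$$\inf_\alpha\,\inf\operatorname{supp}\mu_\alpha,\tag{8}$$
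and they agree and are continuous to its right.

Let $x>x'$ both lie to the right of the edge, and take a convex combination with $\sum t_\alpha x_\alpha=x'$. Split $\{1,\dots,n\}$ into consecutive blocks of lengths $n_\alpha=t_\alpha n+O(1)$. Put the block with index $\circ$ first, if it is present, and arrange the others by decreasing $\beta$. Impose two requirements:

* at the end of the block $\circ$ there is one particle, at a position at most $n_\circ x_\circ$;
* on each block $\beta$, the environment satisfies $\sum_ig_i(\beta)\le n_\beta x_\beta$.

By independence, these have joint annealed probability $\prod_\alpha\mu_\alpha^{*n_\alpha}((-\infty,n_\alpha x_\alpha])$.

Condition on the environment and on the process during the block $\circ$. If the requirements hold, Lemma 5 with $z=1$, applied to the remaining generations, shows that $M_n\le x'n+O(1)\le xn$ with probability at least $1-e^{-1}$ for large $n$. By (7),
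$$\liminf\tfrac1n\log\mathbb P(M_n\le xn)\ge-\sum_\alpha t_\alpha I_\alpha(x_\alpha).$$
Optimise over the convex combination and let $x'\uparrow x$. To the left of the edge the upper bound suffices. ∎

### Proof of Corollary 2

Here $\kappa_1(\theta)=\log m+\log\psi(\theta)$ and $\mathbb Ee^{-sM_1}\le\psi(-s)$. So Theorem 1 applies, with the stated $\Lambda_{\rm a}$.

Let $\bar\mu$ be the mean of $\mu$. Then $g_1(\beta)\ge\bar\mu>-L$. By (8), the edge is $-L$ if $\rho_{\rm a}<\infty$, and $\underline x$ otherwise. The annealed probability decays at least exponentially for every $x<x^*$ [1, Proposition 2.7]. This proves part 3.

Now let $\rho_{\rm a}<\infty$ and write $H=H(\cdot\,;\rho_{\rm a})$. Below $x^*$, $H$ is the convex hull of $\rho_{\rm a}+I_-$ and the function equal to $0$ on $[x^*,\infty)$ and to $\infty$ elsewhere. By the same duality,
$$H(x)=\sup_{s\ge0}\{-sx-\Lambda_H(s)\}\ \text{ on }(-L,x^*),\qquad\Lambda_H(s)=\max\{\Lambda_\circ(s),-sx^*\}.$$
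Jensen's inequality gives $\Lambda_{\rm e}(s)\ge-sx^*$, with equality if $m$ is constant. This proves part 1, and also $I_{\rm a}\le H$.

In part 2 the infimum defining $x^*$ is attained. Indeed $\mathbb E\kappa_1(\theta)/\theta$ tends to $\infty$ as $\theta\to0$, and to $\sup\operatorname{supp}\mu>x^*$ as $\theta\to\infty$. Strict Jensen at a minimiser gives $\Lambda_{\rm e}(s)>-sx^*$ for all $s>0$.

The function $\Lambda_{\rm e}(s)+s\bar\mu$ is convex and nonincreasing. It lies between $-s(x^*-\bar\mu)$ and $0$, so it is continuous on $[0,\infty)$. The function $\Lambda_\circ(s)+s\bar\mu$ increases strictly from $-\rho_{\rm a}<0$ to $\infty$. Hence they cross at a unique $s_c>0$, and $x_c\in(-L,\bar\mu)$. Moreover $\Lambda_{\rm a}>\Lambda_H$ on $(0,s_c)$, and $\Lambda_{\rm a}=\Lambda_H=\Lambda_\circ$ on $[s_c,\infty)$.

If $-L<x\le x_c$, then $-sx-\Lambda_\circ(s)$ is nondecreasing on $[0,s_c]$. Therefore $I_{\rm a}(x)\ge\rho_{\rm a}+I_-(x)\ge H(x)$, and equality holds.

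If $x_c<x<x^*$, the supremum defining $I_{\rm a}(x)$ is attained at some $s\in[0,s_c]$. For $0<s<s_c$, the inequality $I_{\rm a}(x)<H(x)$ follows from $\Lambda_{\rm a}(s)>\Lambda_H(s)$. At $s=0$ and $s=s_c$ we have $\Lambda_{\rm a}=\Lambda_H$, but $-sx-\Lambda_H(s)$ has derivative $x^*-x>0$ and $x_c-x<0$ respectively. Neither point maximises it, so again $I_{\rm a}(x)<H(x)$. ∎

## 5. The quenched exponential rate

Assume (Q). If $(Y_i)$ is stationary, ergodic and integrable, the ergodic theorem gives, almost surely,
$$\sum_{i=j+1}^kY_i=(k-j)\mathbb EY_1+o(n)\quad\text{uniformly in }0\le j\le k\le n.\tag{9}$$

We record two consequences. Given $\varepsilon>0$, choose $\beta$ with $\mathbb Eg_1(\beta)<x^*+\varepsilon/2$. Lemma 5 and (9) give $c>0$ such that, almost surely for large $n$,
$$P_\xi\big(M_{k,n}>(n-k)x^*+\varepsilon n\big)\le e^{-cn}\qquad(0\le k\le n).\tag{10}$$
If $N\ge1$ and $v<x^*$, then Lemma 8(b), (6) and (9) give, for all large $R$, almost surely,
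$$V^R_{k,n}\ge(n-k)v-o(n)\quad\text{uniformly in }0\le k\le n.\tag{11}$$

In Theorems 3 and 4 it suffices to treat each $x$ separately. The statement for all $x$ at once then follows from monotonicity in $x$ and continuity of the rate away from its edge.

### Proof of Theorem 3

*The backbone.* We use the classical reduction to particles with infinite progeny, as Hu [5] does in a constant environment. Let $\pi_i=1-q_i$ and $\delta_i=\log(\pi_i/\pi_{i-1})$.

A union bound gives $\delta_i\ge-\kappa_i(0)$. So $n^{-1}\log(\pi_n/\pi_0)$ converges a.s. to $\mathbb E\delta_1\in(-\infty,\infty]$. By stationarity it converges to $0$ in probability. Hence $\delta_1$ is integrable, $\mathbb E\delta_1=0$, and $\log\pi_n=o(n)$.

Given $\mathcal S$, the particles with infinite progeny form a branching random walk in an environment $\hat\xi$. The law $\hat\xi_i$ is obtained from $\xi_i$ by keeping each child independently with probability $\pi_i$, conditioned on keeping at least one. The sequence $\hat\xi$ is stationary and ergodic, and
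$$\hat\kappa_i=\kappa_i+\delta_i,\qquad\log\hat a_i=\log a_i+\delta_i.$$
So $\hat\xi$ satisfies (Q), has $N\ge1$, and has the same $x^*$ and $\lambda$ as $\xi$. Since $\hat a_1(0)$ is the probability of a single child and $\mathbb E\hat\kappa_1(0)>0$, we have $\lambda(0)<0$.

The function $s\mapsto\log a_1(s)$ is convex and at most $\kappa_1(-s)$. If $\lambda(0)=-\infty$, convexity gives $\lambda\equiv-\infty$ on $[0,\infty)$. Otherwise it shows that $\log a_1(s)$ is integrable for all $s>-\theta_0$. In that case $\lambda$ is differentiable there, by monotone convergence of difference quotients. In both cases $\Lambda_{\rm q}$ is continuous on $[0,\infty)$.

*Upper bound.* The maximum $M_n$ is at least the maximum of the backbone. Apply Proposition 7, (9) and (11) to $\hat\xi$. For $s>0$, $v<x^*$ and large $R$,
$$\limsup\tfrac1n\log P_\xi(M_n\le xn\mid\mathcal S)\le sx+\max\{\mathbb E\log\hat a_1^R(s),\,-sv\}.$$
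We have $1/R\le\hat a_1^R(s)\le1+e^{\hat\kappa_1(-s)}$, so $\mathbb E\log\hat a_1^R(s)\downarrow\lambda(s)$ by monotone convergence. Let $R\to\infty$ and $v\uparrow x^*$, and optimise over rational $s$.

*Lower bound.* If $\lambda(0)=-\infty$, then $I_{\rm q}=\infty$ below $x^*$ and we are done. Otherwise fix $s>0$ and $t\in(0,1]$, and put $y=-\lambda'(s)$. We claim that
$$\liminf\tfrac1n\log P_\xi(\mathcal S,\ M_n\le xn)\ge t(sy+\lambda(s))\quad\text{if }x>ty+(1-t)x^*.\tag{12}$$
By continuity in $t$ we may assume $t<1$.

Let $k=\lfloor tn\rfloor$. Let $A_k$ be the event that exactly one particle $u^*$ of generation $k$ has infinite progeny. Summing over its ancestral line gives
$$E_\xi[e^{-sS_{u^*}};A_k]=\pi_k\prod_{i\le k}a_i(s).$$
Let $Q$ be the probability measure whose density with respect to $P_\xi$ is proportional to $e^{-sS_{u^*}}\mathbf 1_{A_k}$. Fix $\varepsilon>0$. Each of the next three events has $Q$-probability tending to $1$.

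(i) *$|S_{u^*}-ky|\le\varepsilon n$.* For small $|z|$, we have $k^{-1}\log E_Qe^{-zS_{u^*}}\to\lambda(s+z)-\lambda(s)$. Chernoff's bound and differentiability of $\lambda$ give the claim.

(ii) *The descendants of $u^*$ in generation $n$ lie at or below $S_{u^*}+(n-k)x^*+\varepsilon n$.* Under $Q$ the subtree of $u^*$ is conditioned only on survival. By (10), the failure probability is at most $e^{-cn}/\pi_k\to0$.

(iii) *Every particle of generation $n$ descends from $u^*$.* Let $d_i$ be the probability that a particle of generation $i$ has finite progeny but has descendants in generation $n$. A union bound gives $d_{i-1}\le a_i(0)d_i$. By (9),
$$d_i\le e^{(n-k)\lambda(0)+o(n)}\quad\text{uniformly in }i\le k.$$
The $Q$-probability that some sibling of the generation-$i$ ancestor of $u^*$ has descendants in generation $n$ is at most
$$\frac{d_i}{a_i(s)}E_i\Big[(N-1)q_i^{N-2}\sum_je^{-sX_j};N\ge2\Big]\le\frac{d_i\,e^{\kappa_i(-s)}}{\pi_i\,a_i(s)}=d_ie^{o(n)}.$$
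Here we used $lq^{l-1}\le(1-q)^{-1}$. Since $\lambda(0)<0$ and $t<1$, the sum over $i\le k$ tends to $0$.

If $\varepsilon$ is small, (i)–(iii) imply $M_n\le xn$ for large $n$. Undoing the change of measure gives
$$P_\xi(\mathcal S,\ M_n\le xn)\ge\tfrac12\,e^{s(ky-\varepsilon n)}\,\pi_k\prod_{i\le k}a_i(s).$$
Letting $n\to\infty$ and then $\varepsilon\to0$ proves (12).

Finally, let $x'<x<x^*$ lie to the right of the edge. The supremum defining $I_{\rm q}(x')$ is then attained at some $s$. We have $s>0$, because $\Lambda_{\rm q}(s)=-sx^*$ near $0$. Thus $-x'\in\partial\Lambda_{\rm q}(s)$.

Since $x'\ne x^*$, this forces $\Lambda_{\rm q}(s)=\lambda(s)$ and $x'=ty+(1-t)x^*$ for some $t\in(0,1]$, where $y=-\lambda'(s)$. Moreover $t=1$ unless $\Lambda_{\rm q}(s)=-sx^*$. In either case
$$t(sy+\lambda(s))=sx'+\Lambda_{\rm q}(s)=-I_{\rm q}(x').$$
Apply (12) and let $x'\uparrow x$. ∎

## 6. Proof of Theorem 4

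We adapt a quantile device from [1, Section 5]. For an integer $J\ge2$ and $\theta>0$, let
$$h_i^J(\theta)=\min\Big\{z:P_i\Big(\log\sum_je^{\theta X_j}\le z\Big)\ge1/J\Big\}.$$
Markov's inequality and $X_j+L_i\ge0$ give
$$-\theta L_i\le h_i(\theta)\le h_i^J(\theta)\le\max(1,\theta/\theta_0)\big(\log2+\kappa_i(\theta_0)+\theta_0L_i\big).$$
So these variables are integrable, and $\mathbb Eh_1^J(\theta)\downarrow h(\theta)$ as $J\to\infty$. Letting $\theta\to0$ in the first inequality also shows that $\Phi\ge0$.

### Upper bound on the probability

Fix $x<x^*$, $\theta>0$, $\varepsilon>0$ and $v<\min(h(\theta)/\theta,x^*)$. Choose $R$ so that (11) holds with some speed in $(\max(v,x),x^*)$. Put $\chi=e^{-C_R\sqrt n}$ and
$$f_k(y)=-\log P_\xi(M_{k,n}<y),\qquad G_k=(n-k)v-\varepsilon n+\frac1\theta\sum_{i=k+1}^n\big(h_i(\theta)-h(\theta)\big).$$
Then $\theta G_k\le\theta G_{k+1}+h_{k+1}(\theta)$. By (9) and (11), for large $n$,
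$$G_k+L_{k+1}\le V^R_{k+1,n}\quad(0\le k<n),\qquad xn+1\le V^R_{0,n}.$$

We show by backward induction on $k$ that
$$f_k(y)\ge\chi e^{\theta(G_k-y)}\qquad\text{for all }y\le V^R_{k,n}.\tag{13}$$
For $k=n$ the left side is infinite. For $G_k\le y\le V^R_{k,n}$, Lemma 6 gives $f_k(y)\ge\chi$, which suffices. For $y<G_k$, every child satisfies $y-X_j\le V^R_{k+1,n}$. Hence, $P_{k+1}$-almost surely,
$$\sum_jf_{k+1}(y-X_j)\ge\chi e^{\theta(G_{k+1}-y)+h_{k+1}(\theta)}\ge\chi e^{\theta(G_k-y)}.$$
Since $e^{-f_k(y)}=E_{k+1}\exp\big(-\sum_jf_{k+1}(y-X_j)\big)$, this proves (13).

Taking $k=0$ and $y=xn+1$ yields
$$\liminf\tfrac1n\log[-\log P_\xi(M_n\le xn)]\ge\theta(v-\varepsilon-x).$$
The supremum of the right side over $\varepsilon$, $v$ and $\theta$ is $\Phi(x)$, and it can be taken along a countable sequence.

### Lower bound on the probability

Fix $x<x^*$ with $\Phi(x)<\infty$, and let $\gamma>\Phi(x)$ and $\varepsilon>0$. We prove
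$$\limsup\tfrac1n\log\big[-\log P_\xi(M_n\le(x+\varepsilon)n)\big]\le\gamma.\tag{14}$$
This suffices, because $\Phi$ is continuous to the right of its edge.

Subtracting $x$ from all displacements, we may assume $x=0<x^*$. Put $\theta_1=\gamma/x^*>0$. For $\theta\ge\theta_1$ we have $\theta x^*>\Phi(0)$, and therefore $h(\theta)\le\Phi(0)<\gamma$.

Choose $\theta_2>\theta_1$ and a $C^2$ function $\varphi$ with bounded second derivative such that
$$\varphi(z)=\theta_1z\ \ (z\le0),\qquad\theta_1\le\varphi'\le\theta_2,\qquad\varphi(\varepsilon)>\gamma+1.$$

Let $K$ be a large integer. Below, $C$ denotes constants independent of $K$ and $n$. Put $k_l=\lfloor ln/K\rfloor$ for $0\le l\le K$. Let $\Theta\subset[\theta_1,\theta_2]$ be a finite $1/K$-net. Choose $J$ with $\mathbb Eh_1^J(\theta)<\gamma$ for all $\theta\in\Theta$. By (9), for large $n$, all $\theta\in\Theta$, all $l<K$ and all $k\in[k_l,k_{l+1}]$,
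$$\sum_{i=k_l+1}^kh_i^J(\theta)\le\gamma(k_{l+1}-k_l),\qquad\sum_{i=k_l+1}^kL_i\le Cn/K.\tag{15}$$

*The strategy.* Declare the root *active*. For an active particle $u$ of generation $k_l$, with $l<K$, choose $\theta_u\in\Theta$ within $1/K$ of $\varphi'(S_u/n)$. For $k_l<i\le k_{l+1}$, require every family born in generation $i$ in the subtree of $u$ to satisfy
$$\log\sum_je^{\theta_uX_j}\le h_i^J(\theta_u).$$
A descendant $u'$ of $u$ in generation $k_{l+1}$ is *active* if $S_{u'}>-(n-k_{l+1})x^*$. Otherwise it is *released*, and these requirements are not imposed on its subtree.

*Counting particles.* Suppose the requirements are met up to a generation $k\in[k_l,k_{l+1}]$. By (15), the generation-$k$ descendants $u'$ of an active particle $u$ of generation $k_l$ satisfy
$$\sum_{u'}e^{\theta_u(S_{u'}-S_u)}\le e^{\gamma(k_{l+1}-k_l)},\qquad S_{u'}-S_u\ge-Cn/K.$$
Hence there are at most $e^{Cn/K}$ of them, and $|S_{u'}-S_u|\le Cn/K$. Taylor's formula gives
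$$n\varphi(S_{u'}/n)\le n\varphi(S_u/n)+\theta_u(S_{u'}-S_u)+Cn/K^2.$$
By induction on $l$, as long as the requirements are met,
$$\sum_{u\text{ active},\ |u|=k_l}e^{n\varphi(S_u/n)}\le e^{\gamma k_l+Cln/K^2}\le e^{\gamma k_l+Cn/K}.\tag{16}$$
Each term on the left is at least $e^{\theta_1S_u}\ge e^{-\gamma(n-k_l)}$. So generation $k_l$ has at most $e^{\gamma n+Cn/K}$ active particles.

After enlarging $C$, each generation therefore contains at most $\mathcal N=e^{\gamma n+Cn/K}$ particles subject to a requirement. At most $K\mathcal N$ particles are released in total.

*Conclusion.* Given the past, the requirements in one generation are met independently, each with probability at least $1/J$. So all requirements are met with probability at least $J^{-n\mathcal N}$.

On that event, if $K>C$, then (16) and $\varphi(\varepsilon)>\gamma+1$ show that every active particle of generation $n$ lies below $\varepsilon n$. The subtrees of the released particles are conditionally independent and unconstrained. By (10), each of them has all its generation-$n$ particles at or below $\varepsilon n$ with probability at least $1/2$. Hence
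$$P_\xi(M_n\le\varepsilon n)\ge J^{-n\mathcal N}\,2^{-K\mathcal N}.$$
The left side of (14) is thus at most $\gamma+C/K$. Let $K\to\infty$. ∎
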